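\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\udim}{\overline{\dim}_M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The size of the limit set of a convex set in $\HH^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

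\begin{abstract}
Let $C\subset\HH^n$ be convex, with finite positive volume, and let $C_\infty$ be its set of ideal points. We prove that the upper Minkowski dimension of $C_\infty$ is at most $\lfloor (n-1)/2\rfloor$, and that for every $n$ this value is attained, even by the Hausdorff dimension. For even $n$ this improves Rivin's bound $(n-1)/2$, and we show in addition that $C_\infty$ is rectifiable, with finite Minkowski content. We find, up to constant factors, the least volume of a convex set which contains a fixed ball and has $N$ ideal points at mutual distances at least $\eps$. We also characterize the sets which occur as $C_\infty$, and give the sharp dimension bound for convex sets of infinite volume in terms of their volume growth.
\end{abstract}

\maketitle

\section*{Introduction}

A convex set $C\subset\HH^n$ can reach the ideal boundary and still have finite volume, as an ideal simplex does. How large can its limit set $C_\infty$ be? I.~Rivin \cite[Theorem 5.2]{Rivin} proved that $0<V(C)<\infty$ forces the upper Minkowski dimension of $C_\infty$ to be at most $(n-1)/2$. For $n=3$ he constructed examples of every Hausdorff dimension below $1$ and asked whether $1$ itself occurs, and he outlined similar examples for all odd $n$. For even $n$ his examples are smooth submanifolds, and their dimension stops at $n/2-1$. He also records P.~Storm's observation that for $n=2$ the limit set is finite. As far as we know, the gap between $n/2-1$ and $(n-1)/2$ has stayed open for all even $n\ge4$. We close it by showing that
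\[
\udim(C_\infty)\le m:=\left\lfloor\frac{n-1}{2}\right\rfloor ,
\]
and that in every dimension there is a $C$ for which $C_\infty$ has Hausdorff dimension exactly $m$. When $n$ is even, $C_\infty$ is $m$-rectifiable, and its $m$-dimensional Minkowski content exists, equals its Hausdorff measure, and is bounded by a multiple of $V(C)$.

Behind the dimension bound lies a finite problem, which we solve up to constant factors. Suppose that $C$ contains a fixed ball and has $N$ ideal points which, seen from the center of the ball, are $\eps$-separated. Rivin's argument gives $V(C)\gtrsim N\eps^{(n-1)/2}$. We prove that, with $M=N\eps^m$, the least possible volume is comparable to
\begin{equation}\tag{$*$}\label{Phi}
\Phi(N,\eps)=
\begin{cases}
1+M+\eps M^2, & n\text{ even},\\[4pt]
1+M(1+M)\log\Big(2+\dfrac1{\eps(1+M)}\Big), & n\text{ odd}.
\end{cases}
\end{equation}
So Rivin's estimate improves in odd dimensions as well, where his exponent is the right one. In the opposite direction, I.~Benjamini and R.~Eldan \cite{BE} showed that the convex hull of $N$ points has volume $O(N)$.

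One can also ask exactly which closed sets are limit sets of convex sets of finite positive volume. In $\HH^3$, C.~MacMahon \cite{MacMahon} recently showed that a certain series of packing numbers has to converge, and that its convergence is not enough. We give a necessary and sufficient condition in every dimension. It comes from a formula which computes the volume of a convex hull up to a bounded factor.

The reason for the integer part is easy to describe. Rivin counts the volume of the thin cones which join the inscribed ball to the separate ideal points. But a set of dimension greater than $m$ must, at many places and scales, spread out in $m+1$ independent directions. Where it does so at scale $r$, its hull contains a piece which has unit hyperbolic size in those directions and in the radial one, and size at least of order $r$ in the remaining $n-m-2$. For even $n$ such a piece costs volume $r^m$, so there are only $O(r^{-m})$ of them, and this is too few to raise the dimension above $m$.

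Three of our tools have precedents elsewhere. Cutting a convex body into caps is the method of I.~B\'ar\'any and D.~Larman \cite{BL}. The product of the volumes of a convex body and its polar was used to count boundary pieces by S.~Arya, G.~da Fonseca and D.~Mount \cite{AFM}. Our covering estimate follows the stopping-time arguments of P.~Jones \cite{Jones} and of G.~David and S.~Semmes \cite{DS}, with the division into good and bad balls used by N.~Edelen, A.~Naber and D.~Valtorta \cite{ENV}. We prove the versions that we need. We do not track the dependence of constants on $n$, and so we add nothing to the high-dimensional asymptotics in \cite{Rivin}.

The paper is arranged as follows.

Sections \ref{sec:mink} and \ref{sec:klein} collect standard facts about Minkowski content and the Klein model.

Section \ref{sec:shadow} introduces the shadow of a convex set, and proves the volume formula and the characterization of limit sets (Theorem \ref{thm:formula}).

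Section \ref{sec:three} contains three lower bounds for volume.

Section \ref{sec:limit} applies them to limit sets. The main results are the dimension bound (Theorem \ref{thm:main}) and the estimate \eqref{Phi} (Theorem \ref{thm:points}). Theorem \ref{thm:growth} removes the assumption of finite volume.

Section \ref{sec:sections} finds the largest dimension in which a bounded central section is guaranteed.

Section \ref{sec:cover} proves the covering estimate used in Section \ref{sec:limit}.

Section \ref{sec:examples} constructs the examples which show that all three theorems of Section \ref{sec:limit} are sharp.

\subsection*{Notation}
Throughout, $n\ge2$, $d=n-1$ and $m=\lfloor d/2\rfloor$. We write $\Sph$ for the unit sphere of $\RR^n$, and measure distances on it by chords. Hyperbolic volume is $V$, Lebesgue measure in dimension $k$ is $\vol_k$, and Hausdorff measure is $\Hm^k$. We fix $a\in(0,1)$, and let $B_a$ be the closed Euclidean ball of radius $a$ about the origin. The notation $x\lesssim y$ means that $x\le cy$ with $c$ depending only on $n$ and $a$, and $x\asymp y$ means $x\lesssim y\lesssim x$.

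\section{Packing numbers and Minkowski content}\label{sec:mink}

A set is \emph{$\eps$-separated} if its distinct points are at distance at least $\eps$. For a compact set $E\subset\RR^n$, let $P(E,\eps)$ be the largest size of an $\eps$-separated subset. If $X$ is a maximal $\eps$-separated subset of $E$, then every point of $E$ is at distance less than $\eps$ from $X$, and $\#X\asymp P(E,\eps)\asymp P(E,\eps/2)$. The upper Minkowski dimension is
\[
\udim E=\limsup_{\eps\to0}\frac{\log P(E,\eps)}{\log(1/\eps)},
\]
and it is at least the Hausdorff dimension; see \cite{Mattila}.

Let $E_\eps$ be the $\eps$-neighborhood of $E$ in $\RR^n$, and let $\kappa_l$ be the volume of the unit ball of $\RR^l$. The $k$-dimensional \emph{Minkowski content} of $E$ is
\[
\mathcal M^k(E)=\lim_{\eps\to0}\frac{\vol_n(E_\eps)}{\kappa_{n-k}\,\eps^{n-k}},
\]
when the limit exists. We call $E$ \emph{$k$-rectifiable} if countably many Lipschitz images of subsets of $\RR^k$ cover $\Hm^k$-almost all of it. We use the following classical theorem.

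\begin{theorem}[{\cite[3.2.39]{Federer}}]\label{thm:kneser}
If a closed set $F\subset\RR^n$ is a Lipschitz image of a bounded subset of $\RR^k$, then $\mathcal M^k(F)=\Hm^k(F)$.
\end{theorem}

\section{The Klein model}\label{sec:klein}

We identify $\HH^n$ with the open unit ball by the Klein model. Hyperbolic and Euclidean convexity then agree, the distance $R$ from $0$ to $x$ satisfies $\cosh R=(1-|x|^2)^{-1/2}$, and
\[
dV=(1-|x|^2)^{-(n+1)/2}\,dx .
\]
The \emph{limit set} of a convex set $C$ is $C_\infty=\overline C\cap\Sph$, where $\overline C$ is the Euclidean closure. A convex set of positive volume has an interior point, so after an isometry it contains $B_a$ for some $a$. Isometries act on $\Sph$ by diffeomorphisms, so this normalization does not affect dimension or rectifiability.

For a nonempty compact set $E\subset\Sph$, put
\[
K(E)=\conv(E\cup B_a).
\]
Then $K(E)\cap\Sph=E$ and $V(K(E))\ge V(B_a)\gtrsim1$. If $C\supset B_a$ is convex and $C_\infty\ne\emptyset$, then $K(C_\infty)\subset\overline C$, and the boundary of $C$ has measure zero. Lower bounds for the volume of $K(E)$ therefore apply to all such $C$ with $E\subset C_\infty$.

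We will often use the identity
\begin{equation}\label{eq:id}
|x-\xi|^2+(1-|x|^2)=2(1-\ip x\xi),\qquad x\in\RR^n,\ \xi\in\Sph .
\end{equation}
For $0<r\le1/2$ define the shell
\[
W(r)=\{x:(1-a)r^2\le1-|x|^2\le6r^2\}.
\]
On $W(r)$ the density of $V$ is $\asymp r^{-(n+1)}$, and the hyperbolic distance to $0$ is $\log(1/r)+O(1)$. If $r_{i+1}\le r_i/\sqrt2$ for all $i$, then each point lies in $\lesssim1$ of the shells $W(r_i)$.

\section{The shadow of a convex set}\label{sec:shadow}

In this section and the next, $E\subset\Sph$ is nonempty and compact, $K=K(E)$, and $0<r\le1/2$. For $\xi\in E$, let $\pi_\xi$ be the orthogonal projection onto $\xi^\perp$, and let $D_\xi(r)$ be the closed disk of radius $r$ about $0$ in $\xi^\perp$.

\begin{definition}
For $\eta\in E$ put
\[
v(\eta)=v_{\xi,r}(\eta)=\frac{r\,\pi_\xi\eta}{r^2+|\eta-\xi|^2}.
\]
The \emph{shadow} at $(\xi,r)$ is the convex body
\[
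A(\xi,r)=\conv\big(D_\xi(r)\cup v(E)\big)\subset\xi^\perp .
\]
We set $\Theta(\xi,r)=\vol_dA(\xi,r)$ and
\[
S(r)=\sup\Big\{\sum_{\xi\in X}\Theta(\xi,r):X\subset E\text{ is $r$-separated}\Big\}.
\]
\end{definition}

Since $|\pi_\xi\eta|\le|\eta-\xi|$, we have $|v(\eta)|\le\min(1/2,\,r/|\eta-\xi|)$. To see where $v$ comes from, travel a distance $\log(1/r)$ from $0$ towards $\xi$, translate the point reached back to the origin, and project onto $\xi^\perp$. This sends $\eta$ to $v(\eta)$, up to a bounded scalar factor.

\begin{lemma}\label{lem:lower}
$S(r)\lesssim V(K\cap W(r))$.
\end{lemma}

\begin{proof}
Fix $\xi\in E$. For $\eta\in E$ the point
\[
y(\eta)=\xi+\frac{r^2}{r^2+|\eta-\xi|^2}(\eta-\xi)
\]
lies on the segment $[\xi,\eta]$. It satisfies $\pi_\xi y(\eta)=rv(\eta)$ and $1-\ip{y(\eta)}\xi\le r^2/2$. Let
\[
U_\xi=(1-r^2)\conv y(E)+r^2B_a\subset K .
\]
For $x\in U_\xi$ we have $1-|x|\ge(1-a)r^2$ and $1-\ip x\xi\le3r^2$. By \eqref{eq:id}, $U_\xi$ lies in $W(r)$ and within distance $3r$ of $\xi$.

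The ball $B_a$ contains the cylinder $D_\xi(a/2)+[-a/2,a/2]\,\xi$. Put $G=\conv v(E)$, which contains $v(\xi)=0$. Then $U_\xi$ contains a segment of length $ar^2$, parallel to $\xi$, over each point of
\[
(1-r^2)rG+r^2D_\xi(a/2)\supset\frac{ar}2\big(G+D_\xi(r)\big)\supset\frac{ar}2A(\xi,r).
\]
Hence $\vol_nU_\xi\gtrsim r^{n+1}\Theta(\xi,r)$, and so $V(U_\xi)\gtrsim\Theta(\xi,r)$. When $\xi$ runs through an $r$-separated set, each point lies in $\lesssim1$ of the sets $U_\xi$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $X$ is a maximal $r$-separated subset of $E$, then
\[
V\big(K\cap\{r^2\le1-|x|^2\le4r^2\}\big)\lesssim\sum_{\xi\in X}\Theta(\xi,r).
\]
\end{lemma}

\begin{proof}
If $8r^2>1-a^2$, the left side is $\lesssim1$ and the right side is $\gtrsim1$. So assume $8r^2\le1-a^2$. Write a point $x$ of the set on the left as a convex combination $x=t_0b+\sum_{i\ge1}t_i\eta_i$, with $b\in B_a$ and $\eta_i\in E$. Expanding the squares gives
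\[
\sum_{i\ge1}t_i|\eta_i-x|^2+t_0\big(|b-x|^2+1-|b|^2\big)=1-|x|^2\le4r^2 .
\]
Thus $t_0\le4r^2/(1-a^2)\le1/2$, and $|\eta_i-x|^2\le8r^2$ for some $i$. Choose $\xi\in X$ with $|x-\xi|\le4r$. By \eqref{eq:id},
\[
\sum_{i\ge1}t_i|\eta_i-\xi|^2=2\sum_{i\ge1}t_i(1-\ip{\eta_i}\xi)\le2(1-\ip x\xi)\le20r^2 .
\]
Now
\[
\pi_\xi x=\sum_{i\ge1}t_i\,\frac{r^2+|\eta_i-\xi|^2}{r}\,v(\eta_i)+t_0\pi_\xi b .
\]
The coefficients of the $v(\eta_i)$ add up to at most $21r$, and $|t_0\pi_\xi b|\lesssim r^2$. So $\pi_\xi x\in crA(\xi,r)$, with $c=c(a)$. Therefore $x$ lies in the cylinder
\[
\{z:\pi_\xi z\in crA(\xi,r),\ 0\le1-\ip z\xi\le10r^2\},
\]
whose Euclidean volume is $\lesssim r^{n+1}\Theta(\xi,r)$. The density of $V$ at $x$ is at most $r^{-(n+1)}$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:formula}
For $j\ge1$, let $X_j$ be any maximal $2^{-j}$-separated subset of $E$. Then
\begin{equation}\label{eq:formula}
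V(K(E))\asymp\sum_{j\ge1}S(2^{-j})\asymp\sum_{j\ge1}\sum_{\xi\in X_j}\Theta(\xi,2^{-j}).
\end{equation}
The set $E$ is the limit set of a convex set of finite positive volume if and only if these series converge. If $E$ lies in no affine hyperplane, this is also the condition for $\conv E$ to have finite volume.
\end{theorem}

\begin{proof}
Summing Lemmas \ref{lem:lower} and \ref{lem:upper} over $r=2^{-j}$ gives \eqref{eq:formula}. If the series converge, then $K(E)$ has finite volume, and so does $\conv E$.

Conversely, let $C$ be a convex set of finite positive volume with $C_\infty=E$. It contains a closed Euclidean ball $B'$. The proof of Lemma \ref{lem:lower} works with $B'$ in place of $B_a$, if the constants, including the factor $1-a$ in the definition of $W(r)$, are allowed to depend on $B'$. Hence $\sum_jS(2^{-j})<\infty$. If $E$ lies in no affine hyperplane, then $\conv E$ has positive volume, so this applies to $\conv E$ whenever its volume is finite.
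\end{proof}

\begin{corollary}\label{cor:flat}
If $E$ lies in a great $k$-sphere of $\Sph$, then $S(r)\lesssim P(E,r)\,r^{d-k}$. In particular, if $E$ is a great $k$-sphere and $2k<d$, then $V(K(E))<\infty$.
\end{corollary}

\begin{proof}
The vectors $v(\eta)$ have length at most $1/2$ and lie in a $k$-dimensional subspace of $\xi^\perp$. So $\Theta(\xi,r)\lesssim r^{d-k}$.
\end{proof}

\section{Cones, simplices and Voronoi cells}\label{sec:three}

Our first bound is Rivin's, restricted to a single shell.

\begin{lemma}\label{lem:cone}
For $0<\eps\le1/4$ we have $P(E,\eps)\,\eps^{d/2}\lesssim V(K\cap W(\sqrt\eps))$.
\end{lemma}

\begin{proof}
The ball $(1-\eps)\xi+\eps B_a$ lies in the set $U_\xi$ of Lemma \ref{lem:lower}, with $r=\sqrt\eps$. Its hyperbolic volume is $\gtrsim\eps^{n-(n+1)/2}=\eps^{d/2}$. When $\xi$ runs through an $\eps$-separated set, these balls have bounded overlap.
\end{proof}

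The second bound detects the failure of $E$ to be $k$-dimensional. For $x\in E$ and $s>0$, put
\begin{equation}\label{eq:delta}
\delta_k(x,s)=s^{-k-1}\sup\big|(y_1-x)\wedge\dots\wedge(y_{k+1}-x)\big|,
\end{equation}
where the supremum is over points $y_l\in E$ with $|y_l-x|\le10s$. This definition makes sense for any compact $E\subset\RR^n$.

\begin{lemma}\label{lem:simplex}
For $0\le k\le d-1$ and $\xi\in E$ we have $\delta_k(\xi,r)\lesssim r^{k+1-d}\,\Theta(\xi,r)$.
\end{lemma}

\begin{proof}
Let $0\le l\le d$ and $w_1,\dots,w_l\in A(\xi,r)$. Choose $d-l$ vectors of length $r$ in $\xi^\perp$, orthogonal to each other and to the $w_i$. Together with $0$ and the $w_i$, they span a simplex in $A(\xi,r)$. Hence
\begin{equation}\label{eq:wedge}
|w_1\wedge\dots\wedge w_l|\le d!\,r^{l-d}\,\Theta(\xi,r).
\end{equation}
If $\eta\in E$ and $|\eta-\xi|\le10r$, then $(\eta-\xi)/r=\alpha v(\eta)-\beta\xi$, with $1\le\alpha\le101$ and $0\le\beta\le50r$. Expand a wedge product of $k+1$ such vectors. The term without $\xi$ is bounded by \eqref{eq:wedge} with $l=k+1$. Each other nonzero term contains $\xi$ exactly once, and so is $\lesssim r\cdot r^{k-d}\,\Theta(\xi,r)$, by \eqref{eq:wedge} with $l=k$.
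\end{proof}

The third bound is quadratic in the packing number.

\begin{lemma}\label{lem:voronoi}
$P(E,r)^2\,r^d\lesssim S(r)$.
\end{lemma}

\begin{proof}
Let $X\subset E$ be $r$-separated. For $\xi\in X$ write $A_\xi=A(\xi,r)$, and let
\[
A_\xi^\circ=\{y\in\xi^\perp:\ip yw\le1\text{ for all }w\in A_\xi\}.
\]
If $y\in A_\xi^\circ$, then $|y|\le1/r$. Moreover, for $\eta\in X\setminus\{\xi\}$,
\[
r\ip y\eta\le r^2+|\eta-\xi|^2\le2|\eta-\xi|^2=4(1-\ip\xi\eta).
\]
So $z=\xi+ry/4$ satisfies $\ip z\eta\le1=\ip z\xi$. This means that the pyramid with apex $0$ and base $\xi+(r/4)A_\xi^\circ$ lies in the cone over the Voronoi cell of $\xi$. These pyramids thus have disjoint interiors. They lie in the ball of radius $2$, and therefore
\begin{equation}\label{eq:polar}
\sum_{\xi\in X}\vol_dA_\xi^\circ\lesssim r^{-d}.
\end{equation}

Next we use Mahler's inequality $\vol_dA_\xi\cdot\vol_dA^\circ_\xi\ge2^d/(d!)^2$, whose proof is short. Choose $w_1,\dots,w_d\in A_\xi$ for which $J=|\det(w_1,\dots,w_d)|$ is largest. Then $\vol_dA_\xi\ge J/d!$. By Cramer's rule, $A_\xi$ lies in $\{\sum t_iw_i:|t_i|\le1\}$, and the polar of this set has volume $2^d/(d!\,J)$.

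By the Cauchy--Schwarz inequality and \eqref{eq:polar},
\[
(\#X)^2\le\sum_{\xi\in X}\Theta(\xi,r)\sum_{\xi\in X}\frac1{\Theta(\xi,r)}\lesssim S(r)\,r^{-d}.\qedhere
\]
\end{proof}

\section{Applications to limit sets}\label{sec:limit}

The following Euclidean statement, proved in Section \ref{sec:cover}, turns bounds on $\delta_k$ into bounds on packing numbers.

\begin{proposition}\label{prop:cover}
There is $\tau=\tau(n)\in(0,1/8]$ with the following property. Let $E\subset\RR^n$ be nonempty and compact, let $0\le k<n$ be an integer, and let $r>0$. Put $s_i=r\tau^i$, let $X_i$ be a maximal $s_i$-separated subset of $E$, and set
\[
\Delta_I=\sum_{i=0}^I\sum_{x\in X_i}\delta_k(x,s_i)\,s_i^k .
\]
\begin{enumerate}
\item[(a)] For every $I\ge0$ we have $\#X_I\,s_I^k\lesssim\#X_0\,r^k+\Delta_I$.
\item[(b)] If $\sup_I\Delta_I<\infty$, then $E$ is $k$-rectifiable and $\mathcal M^k(E)=\Hm^k(E)<\infty$.
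\end{enumerate}
\end{proposition}

For $E\subset\Sph$, $r\le1/2$ and $k\le d-1$, Lemma \ref{lem:simplex} gives
\begin{equation}\label{eq:DeltaS}
\Delta_I\lesssim\sum_{i=0}^IS(s_i)\,s_i^{2k+1-d}.
\end{equation}
Given $0<\eps\le r$, let $I$ be the first index with $s_I\le\eps$. Then (a) yields
\begin{equation}\label{eq:key}
P(E,\eps)\,\eps^k\lesssim P(E,r)\,r^k+\sum_{i:\,s_i\ge\tau\eps}S(s_i)\,s_i^{2k+1-d}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $C\subset\HH^n$ be a convex set of finite volume containing $B_a$, and put $\mu(\eps)=P(C_\infty,\eps)\,\eps^m$. Then $\mu(\eps)\lesssim V(C)$ for $0<\eps\le1/2$. In particular
\[
\udim(C_\infty)\le\left\lfloor\frac{n-1}2\right\rfloor .
\]
Moreover:
\begin{enumerate}
\item[(i)] If $n$ is even, then $C_\infty$ is $m$-rectifiable and
\[
\mathcal M^m(C_\infty)=\Hm^m(C_\infty)\lesssim V(C).
\]
\item[(ii)] If $n$ is odd, then
\[
\sum_{j\ge2}\big(\mu(2^{-j})+\mu(2^{-j})^2\big)\lesssim V(C).
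\]
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $E=C_\infty$ is nonempty. Take $k=m$, and note that $m\le d-1$. The exponent $2m+1-d$ is $0$ for even $n$ and $1$ for odd $n$. By Lemma \ref{lem:lower} and the bounded overlap of the shells, $\sum_iS(s_i)\lesssim V(C)$. So \eqref{eq:key} becomes
\begin{equation}\label{eq:mono}
\mu(\eps)\lesssim\mu(r)+V(C)\,r^{2m+1-d},\qquad0<\eps\le r\le1/2 .
\end{equation}
Take $r=1/2$. Since $\mu(1/2)\lesssim1\lesssim V(C)$, we get $\mu(\eps)\lesssim V(C)$, and with it $\Hm^m(E)\lesssim V(C)$. By \eqref{eq:DeltaS} we have $\Delta_I\lesssim V(C)$ for all $I$, so Proposition \ref{prop:cover}(b) gives (i).

If $n$ is odd, then $d=2m$. Lemmas \ref{lem:cone}, \ref{lem:voronoi} and \ref{lem:lower} give
\[
\mu(\eps)\lesssim V\big(C\cap W(\sqrt\eps)\big),\qquad\mu(\eps)^2\lesssim V\big(C\cap W(\eps)\big)
\]
for $\eps\le1/4$. Summing over $\eps=2^{-j}$ proves (ii).
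\end{proof}

\begin{remark}
For $n=2$, part (i) is Storm's observation. For $n=3$, the convergence of $\sum\mu(2^{-j})$ is MacMahon's condition \cite[Theorem 3.4]{MacMahon}.
\end{remark}

\subsection{Finitely many ideal points}

\begin{theorem}\label{thm:points}
Let $0<\eps\le1/4$ and $1\le N\le P(\Sph,\eps)$, and let $\Phi$ be as in \eqref{Phi}. Every convex set $C\supset B_a$ whose limit set contains $N$ $\eps$-separated points satisfies
\[
V(C)\gtrsim\Phi(N,\eps).
\]
There is such a set with $V(C)\lesssim\Phi(N,\eps)$.
\end{theorem}

\begin{proof}
The example is given in Section \ref{sec:grids}. For the lower bound, assume that $V=V(C)$ is finite. We have $V\gtrsim1$ and $M=N\eps^m\le\mu(\eps)$.

If $n$ is even, then $M\lesssim V$ by Theorem \ref{thm:main}. Also $\eps M^2=N^2\eps^d\lesssim V$ by Lemmas \ref{lem:voronoi} and \ref{lem:lower}.

Let $n$ be odd, and put $t=1/(\eps(1+M))$ and $L=\log(2+t)$. We must show that $V\gtrsim M(1+M)L$. The term of Theorem \ref{thm:main}(ii) with $2^{-j}\le\eps<2^{1-j}$ gives $V\gtrsim M(1+M)$. So we may assume that $t$ exceeds a large constant. We may also assume that $V\le M(1+M)L$. By \eqref{eq:mono}, there is $c=c(n,a)\ge4$ such that
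\[
M\le c\,(\mu(r)+Vr),\qquad\eps\le r\le1/2 .
\]
Put $r_*=1/(2c(1+M)L)$, which is less than $1/4$. For $\eps\le r\le r_*$ we have $cVr\le M/2$, and hence $\mu(r)\ge M/(2c)$. Since $r_*/\eps=t/(2cL)$ and $t$ is large, the interval $[\eps,r_*]$ contains $\gtrsim L$ of the numbers $2^{-j}$. Each contributes $\gtrsim M(1+M)$ to the sum in Theorem \ref{thm:main}(ii).
\end{proof}

\subsection{Sets of infinite volume}

Let $B_{\HH}(R)$ be the hyperbolic ball of radius $R$ about the origin. For a convex set $C$ with nonempty interior, the \emph{growth rate}
\[
h(C)=\limsup_{R\to\infty}\frac1R\log V\big(C\cap B_{\HH}(R)\big)
\]
lies in $[0,d]$, and is invariant under isometries. For $h\in[0,d]$ put
\[
\phi(h)=\max\{q,\ d+h-q-1\},\qquad\text{where }q=\left\lfloor\frac{d+h}2\right\rfloor .
\]
The graph of $\phi$ is a staircase, with slopes $0$ and $1$ alternating, and $\phi(0)=m$. Lemma \ref{lem:cone} alone bounds the dimension by $(d+h)/2$, which is larger than $\phi(h)$ unless $d+h$ is an even integer.

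\begin{theorem}\label{thm:growth}
Let $0\le h\le d$. If $C\subset\HH^n$ is convex, has nonempty interior, and $h(C)\le h$, then $\udim(C_\infty)\le\phi(h)$. There is such a set for which $C_\infty$ has Hausdorff dimension $\phi(h)$.
\end{theorem}

\begin{proof}
The example is given in Section \ref{sec:dimex}. For the bound, we may assume that $C\supset B_a$, that $E=C_\infty$ is nonempty, and that $h<d$. Then $q\le d-1$. Let $h'>h$. Lemma \ref{lem:lower} gives $S(s)=O(s^{-h'})$ as $s\to0$. Apply \eqref{eq:key} with $k=q$ and $r=1/2$:
\[
P(E,\eps)\,\eps^q=O\big(\log(1/\eps)\max\{1,\eps^{2q+1-d-h'}\}\big).
\]
So $\udim E\le\max\{q,\,d+h'-q-1\}$. Now let $h'$ decrease to $h$.
\end{proof}

\section{Applications to central sections}\label{sec:sections}

Rivin \cite[Section 6]{Rivin} finds bounded sections of every dimension up to $(n-1)/2$. The exact limit is $m+1=\lceil n/2\rceil$.

\begin{corollary}
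Let $C\subset\HH^n$ be convex and of finite volume, and let $p$ be an interior point of $C$. Then almost every $\lceil n/2\rceil$-plane through $p$ meets $C$ in a bounded set. For some such $C$ and $p$, every plane of larger dimension through $p$ meets $C$ in an unbounded set.
\end{corollary}

\begin{proof}
Take $p=0$. A random $(m+1)$-dimensional subspace passes within $\eps$ of a given unit vector with probability $\lesssim\eps^{d-m}$. So it meets $C_\infty$ with probability $\lesssim\mu(\eps)\,\eps^{d-2m}$, for every small $\eps$. By Theorem \ref{thm:main}, this tends to $0$ with $\eps$, for either parity of $n$. A subspace which misses $C_\infty$ meets $\overline C$ in a compact subset of $\HH^n$.

For the second claim, let $E$ be a great sphere of dimension $d-m-1$. Then $K(E)$ has finite volume by Corollary \ref{cor:flat}. The span of $E$ has dimension $n-m-1$, so every subspace of dimension at least $m+2$ meets $E$.
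\end{proof}

\section{The covering estimate}\label{sec:cover}

In this section we prove Proposition \ref{prop:cover}. All constants depend only on $n$.

\subsection{The tree}
A \emph{node} of level $i$ is a pair $Q=(x,i)$ with $x\in X_i$. We write $x_Q=x$, $s_Q=s_i$, $\delta_Q=\delta_k(x,s_i)$, and
\[
E_Q=\{y\in E:|y-x_Q|\le10s_Q\}.
\]
For $i\ge1$, the \emph{parent} of $Q$ is a node $(x',i-1)$ with $x'$ as close as possible to $x$; ties are broken arbitrarily. Thus $|x'-x|<s_{i-1}$. We write $Q\le R$ if $Q$ is $R$ or a descendant of $R$. In that case $|x_Q-x_R|\le2s_R$ and $E_Q\subset E_R$. Each node has at most $(3/\tau)^n$ children. An \emph{antichain} is a set of pairwise incomparable nodes.

If $Q$ and $Q'$ are incomparable, then
\begin{equation}\label{eq:sep}
|x_Q-x_{Q'}|\ge\tfrac14\max(s_Q,s_{Q'}).
\end{equation}
This is clear if their levels agree. Otherwise suppose $s_Q>s_{Q'}$, and let $Z\ge Q'$ be the node with $s_Z=\tau s_Q$. Its parent $R$ is not $Q$, so
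\[
s_Q\le|x_Q-x_R|\le|x_Q-x_Z|+|x_Z-x_R|\le2|x_Q-x_Z|.
\]
Since $|x_Z-x_{Q'}|\le2\tau s_Q\le s_Q/4$, we obtain \eqref{eq:sep}.

\subsection{Thin and thick nodes}
Call $Q$ \emph{thin} if $k\ge1$ and $E_Q$ lies within distance $\tau s_Q$ of an affine $(k-1)$-plane through $x_Q$. Otherwise call it \emph{thick}. By comparing volumes, a thin node has at most $c_1\tau^{1-k}$ children, where $c_1$ does not depend on $\tau$. We now fix $\tau\le1/8$ so that $48^nc_1\tau\le1/2$. For thin $Q$ this gives
\begin{equation}\label{eq:thin}
\sum_{Q'\text{ a child of }Q}s_{Q'}^k\le\tfrac12\,48^{-k}s_Q^k .
\end{equation}

For thick $Q$ we can choose $y_1,\dots,y_k\in E_Q$, one after another, so that each $y_l-x_Q$ is farther than $\tau s_Q$ from the span of the preceding vectors. Let $L_Q$ be the span of all $k$ of them, with $L_Q=\{0\}$ if $k=0$. Their wedge product has norm at least $(\tau s_Q)^k$. So \eqref{eq:delta} gives
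\begin{equation}\label{eq:flat}
\dist(y-y',L_Q)\le2\tau^{-k}\delta_Qs_Q,\qquad y,y'\in E_Q .
\end{equation}
By Cramer's rule, each unit vector of $L_Q$ is a combination of the $y_l-x_Q$ with coefficients at most $10^{k-1}\tau^{-k}/s_Q$ in absolute value. If the parent $R$ of $Q$ is also thick, we can apply \eqref{eq:flat} for $R$ to each $y_l-x_Q$, and we find
\begin{equation}\label{eq:tilt}
\dist(w,L_R)\le c_2\,\delta_R\,|w|,\qquad w\in L_Q .
\end{equation}
Fix $\theta>0$ so that $(8\tau^{-n}+c_2)\theta\le1/2$.

\subsection{Stopping}
Given a node $T$, call $Q\le T$ \emph{terminal} for $T$ if $Q$ is thin, or if
\begin{equation}\label{eq:stop}
\sum_{Q\le R\le T}\delta_R>\theta .
\end{equation}
Let $\F(T)$ be the smallest set of nodes which contains $T$ and the children of each of its nonterminal members. The terminal members of $\F(T)$ form an antichain. We call their children the \emph{successors} of $T$. The \emph{tops} are defined recursively: the nodes of level $0$ are tops, and so are the successors of a top. The families $\F(T)$, with $T$ a top, partition the set of all nodes.

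If $T$ is terminal for itself, then $\F(T)=\{T\}$. Otherwise $T$ is thick, and we let $p_T$ be the orthogonal projection onto $L_T$.

\begin{lemma}\label{lem:graph}
If $Q,Q'\in\F(T)$ are incomparable, then
\begin{equation}\label{eq:graph}
|p_T(x_Q-x_{Q'})|\ge\tfrac12|x_Q-x_{Q'}|.
\end{equation}
If $R\in\F(T)$, and $\mathcal A\subset\F(T)$ is an antichain of nodes $Q\le R$, then
\begin{equation}\label{eq:pack}
\sum_{Q\in\mathcal A}s_Q^k\le48^ks_R^k .
\end{equation}
\end{lemma}

\begin{proof}
Put $w=x_Q-x_{Q'}$. We have $Q\ne T$ and $|w|\le4s_T$. Let $U$ be the node of smallest scale such that $Q<U\le T$ and $|w|\le8s_U$. Then $x_Q,x_{Q'}\in E_U$. We also have $|w|\ge\tau s_U/4$. This follows from \eqref{eq:sep} if $U$ is the parent of $Q$, and from the choice of $U$ otherwise.

All nodes from $U$ up to $T$ are nonterminal. So they are thick, and the sum of their numbers $\delta$ is at most $\theta$. By \eqref{eq:flat}, $\dist(w,L_U)\le8\tau^{-k-1}\theta|w|$. Project $w$ onto $L_U$, then onto the subspace of the parent of $U$, and so on up to $L_T$. Projections do not increase length, so \eqref{eq:tilt} gives
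\[
\dist(w,L_T)\le(8\tau^{-k-1}+c_2)\,\theta\,|w|\le|w|/2 .
\]
This proves \eqref{eq:graph}.

The bound \eqref{eq:pack} is trivial if $\mathcal A$ has at most one element. By \eqref{eq:sep} and \eqref{eq:graph}, this is always so when $k=0$. In the remaining case, the same two inequalities show that the open balls in $L_T$ with centers $p_Tx_Q$ and radii $s_Q/16$, for $Q\in\mathcal A$, are disjoint. They lie in the ball of radius $3s_R$ about $p_Tx_R$, and we compare volumes.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cover}(a)}
In this proof we consider only nodes of level at most $I$. Fix a top $T$. By \eqref{eq:thin} and \eqref{eq:pack}, the sum of $s_{T'}^k$ over the successors $T'$ of $T$ with a thin parent is at most $s_T^k/2$.

Let $\mathcal A$ be the set of thick terminal nodes of $\F(T)$. They satisfy \eqref{eq:stop}, so by \eqref{eq:pack},
\[
\sum_{Q\in\mathcal A}s_Q^k\le\frac1\theta\sum_{R\in\F(T)}\delta_R\sum_{Q\in\mathcal A,\ Q\le R}s_Q^k\le\frac{48^k}\theta\sum_{R\in\F(T)}\delta_Rs_R^k .
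\]
Each node has a bounded number of children, and therefore
\[
\sum_{T'\text{ a successor of }T}s_{T'}^k\le\tfrac12s_T^k+c_3\sum_{R\in\F(T)}\delta_Rs_R^k .
\]
Let $\omega_I$ be the finite sum of $s_T^k$ over the tops of level at most $I$. Summing the last inequality over these tops gives $\omega_I\le\#X_0\,r^k+\omega_I/2+c_3\Delta_I$, that is,
\begin{equation}\label{eq:tops}
\omega_I\le2\,\#X_0\,r^k+2c_3\Delta_I .
\end{equation}
The nodes of level $I$ in any one family form an antichain. So \eqref{eq:pack} gives $\#X_I\,s_I^k\le48^k\omega_I$, which proves (a).\qed

\subsection{Proof of Proposition \ref{prop:cover}(b)}
By (a), $\Hm^k(E)<\infty$. By \eqref{eq:tops}, the sum $u_J$ of $s_T^k$ over the tops of level greater than $J$ tends to $0$ as $J\to\infty$.

A \emph{branch} of $\F(T)$ is an infinite sequence in $\F(T)$ which starts at $T$, each term being a child of the previous one. Along a branch, the points $x_Q$ converge to a point of $E$. Let $G_T$ be the set of these limits. It is compact, since every node has finitely many children. Passing to the limit in \eqref{eq:graph}, we see that $p_T$ is injective on $G_T$, with a Lipschitz inverse. Let $F_J$ be the union of the sets $G_T$ over the finitely many tops of level at most $J$. Then $F_J$ is a compact subset of $E$, and a Lipschitz image of a bounded subset of $\RR^k$.

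Call a node \emph{$J$-bad} if it lies on no branch of any $\F(T)$ with $T$ a top of level at most $J$. Let $b_i$ be the number of $J$-bad nodes of level $i$. We claim that
\begin{equation}\label{eq:bad}
\limsup_{i\to\infty}b_is_i^k\le48^ku_J .
\end{equation}
By \eqref{eq:pack}, the families of the tops of level greater than $J$ contribute at most $48^ku_J$. Now let $T$ be a top of level at most $J$. The maximal $J$-bad nodes $R$ of $\F(T)$ form an antichain, so $\sum s_R^k<\infty$. By K\"onig's lemma, each such $R$ has finitely many descendants in $\F(T)$. Its contribution at level $i$ is thus at most $48^ks_R^k$, and is zero for large $i$. Dominated convergence gives \eqref{eq:bad}.

If a node $Q$ is not $J$-bad, then $x_Q$ is within $2s_Q$ of $F_J$. So for each $i$, the points of $E$ farther than $3s_i$ from $F_J$ are covered by $b_i$ balls of radius $s_i$. Letting $i\to\infty$, we find that $\Hm^k\{y\in E:\dist(y,F_J)>t\}\lesssim u_J$ for every $t>0$. Hence $\Hm^k(E\setminus F_J)\lesssim u_J$. This shows that $E$ is $k$-rectifiable, and that $\Hm^k(F_J)\to\Hm^k(E)$.

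Finally, fix $0<\beta<1$. For small $\eps$, choose $i$ with $\tau\beta\eps<3s_i\le\beta\eps$. Then $E_\eps$ is covered by $(F_J)_{(1+\beta)\eps}$ and $b_i$ balls of radius $2\eps$. By Theorem \ref{thm:kneser} and \eqref{eq:bad}, the upper and lower limits of $\vol_n(E_\eps)/(\kappa_{n-k}\eps^{n-k})$ both lie between
\[
\Hm^k(F_J)\qquad\text{and}\qquad(1+\beta)^{n-k}\Hm^k(F_J)+c_4\beta^{-k}u_J .
\]
Let $J\to\infty$, and then $\beta\to0$.\qed

\section{Explicit examples}\label{sec:examples}

\subsection{Limit sets of the largest dimension}\label{sec:dimex}

\begin{theorem}\label{thm:attain}
For every $n\ge2$ there is a convex set in $\HH^n$, of finite positive volume, whose limit set has Hausdorff dimension $\lfloor(n-1)/2\rfloor$. If $n$ is odd and $E$ is a nonempty compact subset of a great $m$-sphere, then $V(K(E))$ is finite if and only if $\sum_jP(E,2^{-j})\,2^{-jm}<\infty$.
\end{theorem}

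\begin{proof}
For even $n$ we take $K(E)$ with $E$ a great $m$-sphere, as in \cite{Rivin}. Its volume is finite by Corollary \ref{cor:flat}.

Let $n$ be odd. The criterion follows from Corollary \ref{cor:flat} and Theorems \ref{thm:formula} and \ref{thm:main}(ii). Put $\ell_j=2^{-j}(j+1)^{-2}$. Starting from $[0,1]$, form a Cantor set $Z$ by replacing each interval of length $\ell_j$ by the two intervals of length $\ell_{j+1}$ at its ends. Give each interval of stage $j$ the mass $2^{-j}$. An interval of length $t\in[\ell_{j+1},\ell_j)$ then has mass at most $2^{1-j}$, which is $O(t^s)$ for every $s<1$. So $Z$ has Hausdorff dimension $1$. For the same $t$, we have $P(Z,t)\lesssim2^j\lesssim t^{-1}(j+1)^{-2}$.

Let $E$ be a bi-Lipschitz copy of $Z\times[0,1]^{m-1}$ in a great $m$-sphere. It has Hausdorff dimension $m$, and $P(E,2^{-j})\,2^{-jm}=O(j^{-2})$.
\end{proof}

For $n=3$ this answers \cite[Question 9.2]{Rivin} affirmatively. That sets of dimension $1$ can make the series converge was noted in \cite[Section 3]{MacMahon}.

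We now give the example for Theorem \ref{thm:growth}. Put $s=\phi(h)$ and $k=\lceil s\rceil$. Either $s=k=q$, or $k=q+1$ and $s=d+h-q-1$. In both cases $s+k\le d+h$ and $k\le d$. In a great $k$-sphere, choose a compact set $E$ of Hausdorff dimension $s$ with $P(E,r)=O(r^{-s})$. If $s=k$, take the whole sphere. Otherwise, take a bi-Lipschitz copy of the product of $[0,1]^{k-1}$ with a self-similar Cantor set of dimension $s-k+1$. Corollary \ref{cor:flat} gives $S(r)=O(r^{d-k-s})=O(r^{-h})$. By Lemma \ref{lem:upper}, $V(K(E)\cap B_{\HH}(R))=O(Re^{hR})$, so the growth rate of $K(E)$ is at most $h$.

\subsection{Grids}\label{sec:grids}

Fix a smooth embedding $\sigma:[0,1]^d\to\Sph$, and a constant $c_0\ge1$ such that $|\sigma(x)-\sigma(y)|\ge|x-y|/c_0$.

\begin{lemma}\label{lem:grid}
Let $\lambda_1,\dots,\lambda_d\in[0,1]$, and let $\Lambda\subset[0,1]^d$ be nonempty and compact. Suppose that, for each $i$, the $i$-th coordinates of any two points of $\Lambda$ either agree or differ by at least $\lambda_i$. Then for $E=\sigma(\Lambda)$,
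\[
\Theta(\xi,r)\lesssim\prod_{i=1}^d\min(1,r/\lambda_i),
\]
where a factor with $\lambda_i=0$ is read as $1$.
\end{lemma}

\begin{proof}
Let $\xi=\sigma(x)$ and $\eta=\sigma(y)$, with $x,y\in\Lambda$. The derivative $\sigma'(x)$ maps $\RR^d$ onto $\xi^\perp$ with bounded distortion, and $\pi_\xi\eta=\sigma'(x)(y-x)+O(|y-x|^2)$. Hence $v(\eta)=\sigma'(x)w+O(r)$, where
\[
|w_i|\lesssim\frac{r|y_i-x_i|}{r^2+|y_i-x_i|^2}\le\min(1,r/\lambda_i).
\]
Since $r\le\min(1,r/\lambda_i)$, the whole shadow lies in the image under $\sigma'(x)$ of a box with sides $\lesssim\min(1,r/\lambda_i)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:points}]
Put $\gamma=c_0\eps$, so that $\sigma$ takes $\gamma$-separated sets to $\eps$-separated sets. It suffices to find an $\eps$-separated set $E$ with at least $N$ points and $V(K(E))\lesssim\Phi(N,\eps)$. We estimate the volume by summing $S(r)$ over $r=2^{-j}$, as in \eqref{eq:formula}.

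\emph{Case 1: $N>\gamma^{-d}$.} Let $E$ be any $\eps$-separated set of $N$ points. We have $\Theta(\xi,r)\lesssim\min(1,r/\eps)^d$ and $P(E,r)\lesssim\max(r,\eps)^{-d}$. So $V(K(E))\lesssim\eps^{-d}\lesssim N^2\eps^d\lesssim\Phi(N,\eps)$.

In the other cases $N\le\gamma^{-d}$, and so $\gamma\le1$.

\emph{Case 2: $\gamma^{-m}\le N\le\gamma^{-d}$.} Write $N=\gamma^{-k}/\lambda$, with $m\le k\le d-1$ and $\gamma\le\lambda\le1$. Let $E=\sigma(\Lambda)$, where
\[
\Lambda=(\gamma\ZZ\cap[0,1])^k\times(\lambda\ZZ\cap[0,1])\times\{0\}^{d-k-1}.
\]
This set has at least $N$ points, and $P(E,r)\lesssim\max(r,\gamma)^{-k}\max(r,\lambda)^{-1}$. Apply Lemma \ref{lem:grid}, with $\lambda_i=1$ for the last $d-k-1$ coordinates. We get
\begin{equation}\label{eq:three}
S(r)\lesssim
\begin{cases}
r^{d-2k-2},&\lambda\le r,\\
\lambda^{-2}r^{d-2k},&\gamma\le r\le\lambda,\\
N^2r^d,&r\le\gamma .
\end{cases}
\end{equation}
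The right side is continuous in $r$. If $k>m$, the first two exponents are negative, and the sum is $\lesssim N^2\gamma^d\lesssim\Phi(N,\eps)$. If $k=m$, then $\lambda^{-1}=N\gamma^m\asymp M\asymp1+M$. For even $n$ the first two exponents are $-1$ and $1$, and the sum is $\lesssim\lambda^{-1}\asymp M$. For odd $n$ they are $-2$ and $0$, and the sum is
\[
\lesssim\lambda^{-2}\big(1+\log(\lambda/\gamma)\big)\lesssim M^2\log\Big(2+\frac1{\eps(1+M)}\Big).
\]

\emph{Case 3: $N<\gamma^{-m}$.} Here $m\ge1$ and $M<1$. For even $n$, the grid of Case 2 with $k=m$ and $\lambda=1$ has more than $N$ points, and gives $V(K(E))\lesssim1$. For odd $n$, put $\ell=\gamma N^{1/m}<1$ and
\[
\Lambda=(\gamma\ZZ\cap[0,\ell])^m\times\{0\}^m .
\]
This set has between $N$ and $2^mN$ points, and Lemma \ref{lem:grid} gives $\Theta(\xi,r)\lesssim r^m\min(1,r/\gamma)^m$ for $E=\sigma(\Lambda)$. Thus $S(r)\lesssim r^m+\ell^m$ for $r\ge\gamma$, and $S(r)\lesssim Nr^{2m}\gamma^{-m}$ for $r\le\gamma$. Since $\ell^m\asymp M$, the sum is $\lesssim1+M\log(2/\gamma)\lesssim\Phi(N,\eps)$.
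\end{proof}

\begin{remark}
The linear dependence on $V(C)$ in Theorem \ref{thm:main}(i) is also sharp. For even $n$ and $0<\lambda\le1$, take
\[
E=\sigma\big([0,1]^m\times(\lambda\ZZ\cap[0,1])\times\{0\}^m\big).
\]
Then $\Hm^m(E)\gtrsim1/\lambda$. The first two lines of \eqref{eq:three} hold with $k=m$ and $\gamma=0$, and they give $V(K(E))\lesssim1/\lambda$.
\end{remark}

\end{document}
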